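\documentclass[10pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\weaks}{\stackrel{*}{\rightharpoonup}}

\begin{document}

\title{A short proof of well-posedness for initial-boundary value problems with nearly incompressible vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Choudhury, Crippa and Spinolo on initial-boundary value problems with $BV$, nearly incompressible vector fields. Existence and the maximum principle come from one application of the Hahn--Banach theorem. Uniqueness comes from a product formula, proved here in full, which replaces the renormalization theorems both inside the domain and at the boundary.
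\end{abstract}

\section{Introduction}
The solutions of the Keyfitz and Kranzer system~\cite{KK}
\begin{equation}
\label{e:KK}
 \partial_t U+\sum_{i=1}^d \partial_{x_i}\big(f^i(|U|)\,U\big)=0
\end{equation}
can be constructed in two stages: the modulus $|U|$ solves a scalar conservation law, and the direction $U/|U|$ is transported by a velocity that depends on the modulus. This splitting, proposed by Bressan~\cite{Br}, was made rigorous for the Cauchy problem by Ambrosio, Bouchut and De Lellis~\cite{ABD,AD}. The velocity has bounded variation, but its divergence need not be bounded. What takes the place of a bound on the divergence is the following property, for which we refer to~\cite{DL1}.

\begin{definition}
\label{d:ni}
Let $\Omega\subseteq\R^d$ be open and $T>0$. A vector field $b\in L^\infty((0,T)\times\Omega;\R^d)$ is \textbf{nearly incompressible} with density $\rho\in L^\infty((0,T)\times\Omega)$ if $\rho\ge0$ and $\partial_t\rho+\mathrm{div}(\rho b)=0$ as distributions on $(0,T)\times\Omega$.
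\end{definition}

In order to solve~\eqref{e:KK} on bounded domains, Choudhury, Crippa and Spinolo~\cite{CCS} studied the problem
\begin{equation}
\label{e:ibvp}
\left\{
\begin{array}{ll}
 \partial_t(\rho u)+\mathrm{div}(\rho u b)=0 & \text{in $(0,T)\times\Omega$}\\
 u=\overline u & \text{at $t=0$}\\
 u=\overline g & \text{on $\Gamma^-$},
\end{array}
\right.
\end{equation}
where $\Gamma^-\subseteq(0,T)\times\partial\Omega$ is the inflow set of $\rho b$. The precise meaning of~\eqref{e:ibvp} is recalled in~\S~\ref{s:formu}. Our purpose is to give a simpler proof of their main result, which we state under slightly weaker hypotheses.

\begin{theorem}
\label{t:main}
Let $T>0$, let $\Omega\subseteq\R^d$ be a bounded open set with Lipschitz boundary, and let $b$ be nearly incompressible with density $\rho$. Suppose that $\rho$ and $\rho b$ have bounded variation in $(0,T)\times\Omega$. For all $\overline u\in L^\infty(\Omega)$ and $\overline g\in L^\infty(\Gamma^-)$, problem~\eqref{e:ibvp} has a distributional solution $u\in L^\infty((0,T)\times\Omega)$ with
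\begin{equation}
\label{e:max}
 \|u\|_{L^\infty}\le\max\{\|\overline u\|_{L^\infty},\|\overline g\|_{L^\infty}\}.
\end{equation}
Any two bounded distributional solutions $u_1,u_2$ with the same data satisfy $\rho u_1=\rho u_2$ a.e.
\end{theorem}

In~\cite[Theorem 1.2]{CCS} the boundary is $C^2$ and both $\rho$ and $b$ belong to $BV\cap L^\infty$. This space is an algebra, so that result is contained in Theorem~\ref{t:main}.

The existence proof in~\cite{CCS} approximates $\rho$ and $\rho b$ by smooth functions whose traces converge strongly, solves the approximate problems along characteristics, and passes to the limit while the inflow set varies. The uniqueness proof invokes two separate theorems. One is the interior renormalization property~\cite[Lemma 5.10]{DL1}, which rests on Ambrosio's extension~\cite{A} of the DiPerna--Lions theory~\cite{DPL}. The other is the chain rule for normal traces of Ambrosio, Crippa and Maniglia~\cite[Theorem 4.2]{ACM}. Interior renormalization and a chain rule for traces also underlie the uniqueness results for fields with bounded divergence in~\cite{CDS} and~\cite{CDIN}; see~\cite{Boyer} for the Sobolev case.

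We use neither of these theorems, and we do not approximate the problem. Set $B:=(\rho,\rho b)$, so that the equation reads $\Div(uB)=0$. A solution is obtained directly, with the bound~\eqref{e:max}, from an $L^1$ inequality for test functions. For uniqueness we test two solutions $u,v$ against each other's mollifications. This shows that $uv$ is a solution and that the normal traces satisfy
\begin{equation}
\label{e:intro}
 \Tr(uvB)=v^*\Tr(uB)+u^*\Tr(vB).
\end{equation}
Here $u^*$ and $v^*$ are weak$^*$ limits, on the boundary, of the mollified zero extensions of $u$ and $v$. The main observation is that these limits never have to be computed. Indeed $1^*=1/2$, so the choices $v=1$ and $v=u$ give
\[
 \Tr(uB)=2u^*\Tr B,\qquad \Tr(u^2B)=(2u^*)^2\Tr B,
\]
and this is all that the energy argument requires.

Several ingredients are borrowed. Deriving weak solutions from an estimate for the adjoint problem is a classical method, see~\cite{F,OR}. The commutator is that of~\cite{DPL}. Removing its interior contribution by optimizing the kernel is Ambrosio's idea~\cite{A}, preceded by work of Bouchut~\cite{Bo}, and the kernel we use is due to Alberti, see~\cite[\S~2.6]{Cr} and~\cite{DL2}. We include this part of the argument in full. Extending the field without creating a jump at the boundary is a device from the proofs of the trace chain rule in~\cite{ACM,CDIN}. There the solution is also given a specially constructed extension, whereas here it is extended by zero. Limits of mollifications appear as coefficients in the product rule of Chen and Frid~\cite{CF} as well, for a factor of bounded variation. What we add is the boundary argument based on~\eqref{e:intro} and the use of $L^1$ duality for~\eqref{e:ibvp}.

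\subsection*{Paper outline}
The standard facts that we quote are stated in~\S~\ref{s:prel}, together with two elementary lemmas. Solutions are defined in~\S~\ref{s:formu}. Existence is proved in~\S~\ref{s:exi} and uniqueness in~\S~\ref{s:uni}. In~\S~\ref{s:KK} we recover the linear facts needed for~\eqref{e:KK}.

\subsection*{Notation}
\begin{itemize}
\item $N:=d+1$, $\Lambda:=(0,T)\times\Omega$, and $y=(t,x)$ is a point of $\R^N$.
\item $\Gamma:=(0,T)\times\partial\Omega$ and $\Sigma:=\{0\}\times\Omega$.
\item $\sigma$: the $d$-dimensional Hausdorff measure on $\partial\Lambda$, used in all spaces $L^p(\partial\Lambda)$.
\item $\nabla$, $D$, $\Div$: gradient, distributional derivative and divergence in the variable $y$.
\item $\nabla_x$, $\mathrm{div}$: gradient and divergence in the variable $x$.
\item $a^\pm:=\max\{\pm a,0\}$, and $\mathbf 1_E$ is the characteristic function of $E$.
\end{itemize}

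\section{Preliminary results}
\label{s:prel}
The cylinder $\Lambda$ is a bounded open set with Lipschitz boundary. Up to a $\sigma$-negligible set, $\partial\Lambda$ is the union of $\Sigma$, $\Gamma$ and $\{T\}\times\Omega$. We quote two classical theorems. The first one is already needed to give a meaning to~\eqref{e:ibvp}.

\begin{theorem}[Gauss--Green formula; \cite{Anz}, {\cite[Proposition 3.2]{ACM}}]
\label{t:gg}
If $F\in L^\infty(\Lambda;\R^N)$ and $\Div F=0$ in $\Lambda$, there is exactly one function $\Tr F\in L^\infty(\partial\Lambda)$ such that
\begin{equation}
\label{e:gg}
 \int_\Lambda F\cdot\nabla\psi\,dy=\int_{\partial\Lambda}\psi\,\Tr F\,d\sigma
 \qquad\text{for all $\psi\in C^\infty(\R^N)$.}
\end{equation}
\end{theorem}

\begin{theorem}[$BV$ extension; {\cite[Definition 3.20 and Proposition 3.21]{AFP}}]
\label{t:ext}
Every $B\in BV(\Lambda;\R^N)$ has an extension in $BV(\R^N;\R^N)$, again denoted by $B$, such that $|DB|(\partial\Lambda)=0$.
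\end{theorem}

We also need the usual representation of difference quotients.

\begin{lemma}
\label{l:dq}
If $f\in BV(\R^N)$, $z\in\R^N$, $\eps>0$ and $\psi$ is a bounded Borel function, then
\[
 \int_{\R^N}\psi(y)\,\frac{f(y)-f(y-\eps z)}{\eps}\,dy
 =\int_0^1\!\!\int_{\R^N}\psi(y+s\eps z)\,d(z\cdot Df)(y)\,ds.
\]
\end{lemma}
\begin{proof}
For $\psi\in C_c^\infty(\R^N)$ both sides equal $-\int_0^1\!\int f(y)\,z\cdot\nabla\psi(y+s\eps z)\,dy\,ds$. Each side is the integral of $\psi$ against a finite measure, so the two measures coincide.
\end{proof}

By a \emph{kernel} we mean an even, nonnegative function $\eta\in C_c^\infty(\R^N)$ with integral $1$. We write $\eta_\eps(z):=\eps^{-N}\eta(z/\eps)$. By Rademacher's theorem, for $\sigma$-a.e.\ $y\in\partial\Lambda$ the sets $(\Lambda-y)/\eps$ converge locally in measure to a half-space whose boundary contains $0$. An even kernel gives mass $1/2$ to such a half-space, and therefore
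\begin{equation}
\label{e:half}
 \mathbf 1_\Lambda*\eta_\eps\to\tfrac12\qquad\text{$\sigma$-a.e.\ on $\partial\Lambda$, as $\eps\to0$.}
\end{equation}
For an $N\times N$ matrix $A$ we set
\[
 I(A,\eta):=\int_{\R^N}|Az\cdot\nabla\eta(z)|\,dz.
\]

\begin{lemma}[Alberti]
\label{l:alb}
For each $\delta>0$ there are finitely many kernels $\eta^1,\dots,\eta^k$ such that $\min_j I(A,\eta^j)<\delta$ for every trace-free matrix $A$ with $|A|\le1$.
\end{lemma}
\begin{proof}
Fix a trace-free $A$, a kernel $\zeta$ and $L>2/\delta$. Since $\det e^{sA}=1$, each function $\zeta(e^{sA}\,\cdot)$ is a kernel, and so is
\[
 \eta(z):=\frac1L\int_0^L\zeta(e^{sA}z)\,ds.
\]
We have
\[
 Az\cdot\nabla\eta(z)=\frac1L\int_0^L\frac{d}{ds}\,\zeta(e^{sA}z)\,ds=\frac{\zeta(e^{LA}z)-\zeta(z)}{L},
\]
whence $I(A,\eta)\le2/L<\delta$. As $I(\cdot,\eta)$ is continuous, the same $\eta$ works in a neighborhood of $A$. We conclude by compactness.
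\end{proof}

\section{Distributional formulation of the problem}
\label{s:formu}
Let $B:=(\rho,\rho b)$ and
\[
 \mathcal S:=\{u\in L^\infty(\Lambda):\ \Div(uB)=0\text{ in }\Lambda\}.
\]
This linear space contains the constants, by Definition~\ref{d:ni}. Using Theorem~\ref{t:gg} we set
\[
 \tau_u:=\Tr(uB)\quad\text{for $u\in\mathcal S$},\qquad
 \beta:=\tau_1=\Tr B,\qquad
 \Gamma^-:=\{y\in\Gamma:\ \beta(y)<0\}.
\]
Given the data $\overline u$ and $\overline g$, let $g\in L^\infty(\partial\Lambda)$ be equal to $\overline u$ on $\Sigma$, to $\overline g$ on $\Gamma^-$, and to $0$ elsewhere.

\begin{definition}
\label{d:sol}
A distributional solution of~\eqref{e:ibvp} is a function $u\in\mathcal S$ such that $\tau_u=g\beta$ $\sigma$-a.e.\ on $\Sigma\cup\Gamma^-$.
\end{definition}

This is the definition given in~\cite[\S~3]{CCS}. There, the restrictions of $\tau_u$ and $\beta$ to $\Gamma$ are called $\Tr(\rho ub)$ and $\Tr(\rho b)$, and their restrictions to $\Sigma$ are called $-(\rho u)_0$ and $-\rho_0$.

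The initial density $\rho_0$ is nonnegative, that is,
\begin{equation}
\label{e:sign}
 \beta\le0\quad\text{on $\Sigma$.}
\end{equation}
To check this, take $0\le\phi\in C_c^\infty(\Omega)$ and a smooth nonincreasing $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. For $0<\delta<T$, apply~\eqref{e:gg} with $F=B$ and $\psi=\chi(t/\delta)\phi(x)$. Since $\rho\,\partial_t\psi\le0$, we get $\int_\Sigma\phi\beta\,d\sigma\le\delta\|\rho b\|_{L^\infty}\|\nabla_x\phi\|_{L^1}$, and we let $\delta\to0$.

\section{Proof of Theorem~\ref{t:main}: existence of a solution}
\label{s:exi}
This part does not use the $BV$ assumption. Let $\psi\in C^\infty(\R^N)$. Formula~\eqref{e:gg}, with $F=B$ and the test function $\sqrt{\psi^2+\delta^2}$, gives
\[
 -\int_{\partial\Lambda}\sqrt{\psi^2+\delta^2}\;\beta\,d\sigma\le\int_\Lambda|B\cdot\nabla\psi|\,dy.
\]
Letting $\delta\to0$ we find
\begin{equation}
\label{e:l1}
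 \int_{\partial\Lambda}|\psi|\,\beta^-\,d\sigma\le\int_\Lambda|B\cdot\nabla\psi|\,dy+\int_{\partial\Lambda}|\psi|\,\beta^+\,d\sigma.
\end{equation}
Give $X:=L^1(\Lambda)\times L^1(\partial\Lambda)$ the sum norm. By~\eqref{e:l1}, the rule
\[
 \big(B\cdot\nabla\psi,\ \psi\beta^+\big)\longmapsto-\int_{\partial\Lambda}g\,\psi\,\beta^-\,d\sigma
\]
is a well-defined linear functional on a subspace of $X$, of norm at most $\|g\|_{L^\infty}$. The Hahn--Banach theorem extends it to $X$ with the same norm. The extension is represented by a pair $(u,-w)\in L^\infty(\Lambda)\times L^\infty(\partial\Lambda)$, with $\|u\|_{L^\infty}\le\|g\|_{L^\infty}$. This bound is~\eqref{e:max}, and the representation means that
\[
 \int_\Lambda uB\cdot\nabla\psi\,dy=\int_{\partial\Lambda}\psi\,(w\beta^+-g\beta^-)\,d\sigma
 \qquad\text{for all $\psi\in C^\infty(\R^N)$.}
\]
Hence $u\in\mathcal S$ and $\tau_u=w\beta^+-g\beta^-$. In particular $\tau_u=g\beta$ on $\{\beta\le0\}$, a set which contains $\Sigma\cup\Gamma^-$ by~\eqref{e:sign}. Thus $u$ is a distributional solution. \qed

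\section{Proof of Theorem~\ref{t:main}: uniqueness and comparison principle}
\label{s:uni}
We state the product formula and deduce uniqueness in~\S~\ref{ss:uni}. The formula is proved in~\S~\ref{ss:proof}.

\subsection{The product formula and its consequences}
\label{ss:uni}
Functions in $L^\infty(\Lambda)$, including the constant $1$, are from now on extended by zero to $\R^N$. Given a kernel $\eta$, we write $u_\eps:=u*\eta_\eps$. These functions are smooth and bounded by $\|u\|_{L^\infty}$. Hence every sequence $\eps\to0$ has a subsequence along which their restrictions to $\partial\Lambda$ converge weakly$^*$ in $L^\infty(\partial\Lambda)$.

\begin{lemma}
\label{l:prod}
Assume $B\in BV(\Lambda;\R^N)$ and let $u,v\in\mathcal S$. Then $uv\in\mathcal S$. Moreover, if for some kernel and along some sequence $\eps\to0$ we have $u_\eps\weaks u^*$ and $v_\eps\weaks v^*$ in $L^\infty(\partial\Lambda)$, then
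\begin{equation}
\label{e:prod}
 \tau_{uv}=v^*\tau_u+u^*\tau_v\qquad\text{$\sigma$-a.e.\ on $\partial\Lambda$.}
\end{equation}
\end{lemma}

Let $u\in\mathcal S$, and fix a kernel and a sequence along which $u_\eps\weaks u^*$. For $v=1$ we have $v^*=1/2$ by~\eqref{e:half}, so~\eqref{e:prod} reads $\tau_u=\frac12\tau_u+u^*\beta$. Combining this with the case $v=u$, we obtain $u^2\in\mathcal S$ and
\begin{equation}
\label{e:square}
 \tau_u=2u^*\beta,\qquad \tau_{u^2}=2u^*\tau_u=(2u^*)^2\beta.
\end{equation}

\begin{proof}[Proof of uniqueness]
Let $u:=u_1-u_2$, so that $u\in\mathcal S$ and $\tau_u=0$ on $\Sigma\cup\Gamma^-$. By~\eqref{e:square}, the trace $\tau_{u^2}$ vanishes on $\Sigma\cup\Gamma^-$ and is nonnegative on $\Gamma\setminus\Gamma^-$. We apply~\eqref{e:gg} to $u^2B$ with $\psi=T-t$, which vanishes on the remaining face $\{T\}\times\Omega$:
\[
 -\int_\Lambda\rho u^2\,dy=\int_{\Sigma\cup\Gamma}(T-t)\,\tau_{u^2}\,d\sigma\ge0.
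\]
Since $\rho\ge0$, it follows that $\rho u=0$ a.e.
\end{proof}

The comparison principle of~\cite[Lemma 5.1]{CCS} is a consequence of the theorem.

\begin{corollary}
In the setting of Theorem~\ref{t:main}, let $u_1,u_2$ be distributional solutions whose data satisfy $\overline u_1\ge\overline u_2$ and $\overline g_1\ge\overline g_2$. Then $\rho u_1\ge\rho u_2$ a.e.
\end{corollary}
\begin{proof}
The data of $u_1-u_2$ take values in some interval $[0,2m]$, so those of $u_1-u_2-m$ take values in $[-m,m]$. Uniqueness and~\eqref{e:max} give $\rho\,|u_1-u_2-m|\le\rho m$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:prod}}
\label{ss:proof}
Extend $B$ as in Theorem~\ref{t:ext} and write $DB=M|DB|$, where $M$ is a Borel matrix field with $|M|=1$ and $M_{ij}|DB|=D_jB_i$. Since $\Div B=0$ in $\Lambda$, the matrix $M$ is trace-free $|DB|$-a.e.\ in $\Lambda$. We choose Borel representatives of $u$ and $v$ that are everywhere bounded by their $L^\infty$ norms, and we set $K:=\|u\|_{L^\infty}\|v\|_{L^\infty}$.

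\medskip\noindent
{\sc Step 1: the basic estimate.} Let $\eta$ be any kernel and let $\varphi\in C^\infty(\R^N)$. Apply~\eqref{e:gg} to $uB$ with the test function $\varphi v_\eps$, and to $vB$ with the test function $(\varphi u)_\eps$. Adding the two identities and using that $\nabla\eta$ is odd, we get
\begin{equation}
\label{e:id}
 \int_{\partial\Lambda}\big[\varphi v_\eps\,\tau_u+(\varphi u)_\eps\,\tau_v\big]\,d\sigma
 =\int_\Lambda uv_\eps\,B\cdot\nabla\varphi\,dy+R_\eps,
\end{equation}
where
\begin{align*}
 R_\eps&=\int_\Lambda\int_\Lambda\varphi(y)u(y)v(y')\,\big(B(y)-B(y')\big)\cdot\nabla\eta_\eps(y-y')\,dy'\,dy\\
 &=\int_{\R^N}\int_{\R^N}\varphi(y)u(y)v(y-\eps z)\,\frac{B(y)-B(y-\eps z)}{\eps}\cdot\nabla\eta(z)\,dy\,dz.
\end{align*}
The second expression does not depend on the extension of $B$, because $u$ and $v$ vanish outside $\Lambda$. For fixed $z$ we apply Lemma~\ref{l:dq} to $f:=\nabla\eta(z)\cdot B$, for which $z\cdot Df=(Mz\cdot\nabla\eta(z))\,|DB|$. This yields
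\[
 |R_\eps|\le K\int_{\R^N}\int_0^1\!\!\int_{\R^N}|\varphi\mathbf 1_\Lambda|(y+s\eps z)\;|M(y)z\cdot\nabla\eta(z)|\;d|DB|(y)\,ds\,dz.
\]
The function $\varphi\mathbf 1_\Lambda$ is bounded, and it is continuous outside the $|DB|$-negligible set $\partial\Lambda$. By dominated convergence, the right-hand side tends to $K\int_\Lambda|\varphi|\,I(M,\eta)\,d|DB|$ as $\eps\to0$.

Now let $\eps\to0$ in~\eqref{e:id} along any sequence such that $u_\eps\weaks u^*$ and $v_\eps\weaks v^*$ on $\partial\Lambda$. Since $v_\eps\to v$ in $L^1(\Lambda)$ and $(\varphi u)_\eps-\varphi u_\eps\to0$ uniformly on $\partial\Lambda$, we arrive at
\begin{equation}
\label{e:basic}
 \left|\int_\Lambda uv\,B\cdot\nabla\varphi\,dy-\int_{\partial\Lambda}\varphi\,(v^*\tau_u+u^*\tau_v)\,d\sigma\right|
 \le K\int_\Lambda|\varphi|\,I(M,\eta)\,d|DB|.
\end{equation}

\medskip\noindent
{\sc Step 2: the interior.} For $\varphi\in C_c^\infty(\Lambda)$ the boundary integral in~\eqref{e:basic} is zero. Thus $\Div(uvB)$ is a measure on $\Lambda$ of the form $h|DB|$, where $h$ does not depend on the kernel, and for each kernel $\eta$
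\[
 |h|\le K\,I(M,\eta)\qquad\text{$|DB|$-a.e.\ in $\Lambda$.}
\]
Applying this to the finitely many kernels of Lemma~\ref{l:alb}, we get $|h|\le K\delta$ $|DB|$-a.e.\ in $\Lambda$. As $\delta>0$ is arbitrary, $h=0$. This proves that $uv\in\mathcal S$.

\medskip\noindent
{\sc Step 3: the boundary.} We return to the kernel and the sequence in the statement. By Step~2 we can apply~\eqref{e:gg} to $uvB$, and~\eqref{e:basic} becomes
\[
 \left|\int_{\partial\Lambda}\varphi\,(\tau_{uv}-v^*\tau_u-u^*\tau_v)\,d\sigma\right|
 \le K\int_\Lambda|\varphi|\,I(M,\eta)\,d|DB|.
\]
Replace $\varphi$ by $\varphi\chi_k$, where the smooth functions $0\le\chi_k\le1$ equal $1$ on $\partial\Lambda$ and tend to $0$ at every point of the open set $\Lambda$. The left-hand side is unchanged, while the right-hand side tends to $0$ by dominated convergence. Since $\varphi$ is arbitrary, \eqref{e:prod} follows. The proofs of Lemma~\ref{l:prod} and of Theorem~\ref{t:main} are complete. \qed

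\section{Applications to the Keyfitz and Kranzer system}
\label{s:KK}
In~\cite[\S~7]{CCS}, solutions of~\eqref{e:KK} on $\Omega$ are constructed in the form $U=\rho\theta$. The function $\rho\ge0$ is the bounded $BV$ entropy solution~\cite{BLN} of the scalar problem for the modulus, and each component $\theta_j$ solves~\eqref{e:ibvp} with $b=(f^1(\rho),\dots,f^d(\rho))$. Apart from Theorem~\ref{t:main}, the one linear fact needed is that $|U|=\rho$. It also follows from~\eqref{e:square}.

\begin{corollary}
In the setting of Theorem~\ref{t:main}, let $\theta_1,\dots,\theta_n$ be distributional solutions of~\eqref{e:ibvp} whose data $g_1,\dots,g_n$ satisfy $\sum_jg_j^2=1$ on $\Sigma\cup\Gamma^-$. Then $|\rho\theta|=\rho$ a.e., where $\theta=(\theta_1,\dots,\theta_n)$.
\end{corollary}
\begin{proof}
By~\eqref{e:square} we have $\theta_j^2\in\mathcal S$ and, on $\Sigma\cup\Gamma^-$,
\[
 \tau_{\theta_j^2}=2\theta_j^*\,\tau_{\theta_j}=2\theta_j^*\,\beta g_j=\tau_{\theta_j}\,g_j=g_j^2\beta.
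\]
Therefore $|\theta|^2$ and the constant $1$ solve the same problem, and $\rho|\theta|^2=\rho$ by uniqueness.
\end{proof}

\end{document}
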